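# Extremal spectral radius of connected nonregular graphs for all maximum degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the connected nonregular graphs of order $n$ and maximum degree $d$ that have the largest spectral radius. For every $d$ above an absolute constant and every $n\ge d+2$, we determine their degree sequences. For even $d$ the answer depends on $n$ modulo $d+1$, which disproves a conjecture of L. Liu. For all large $n$ and all $3\le d\le n-2$, we prove that exactly one vertex has degree less than $d$. We also find the gap between $d$ and the spectral radius up to a factor $1+O(1/n)$, uniformly in $d$.

## 1. Introduction

For $3\le d\le n-2$, let $\mu(n,d)$ be the minimum of $d-\rho(G)$ over connected nonregular graphs of order $n$ and maximum degree $d$. Here $\rho$ is the adjacency spectral radius. Call the minimizers *extremal*. Put
$$D=d+1,\qquad c=\begin{cases}1,&d\text{ odd},\\2,&d\text{ even},\end{cases}\qquad \kappa=c(d-c).$$

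Stevanović [10] initiated the study of $\mu(n,d)$. Liu and Li [7] conjectured that every extremal graph has degree sequence $(d^{n-1},\delta)$, with $\delta=d-1$ if $nd$ is odd and $\delta=d-2$ otherwise. For fixed $d$ and large $n$, L. Liu [9] changed the prediction to $\delta=1$ when $d$ is odd and $n$ is even, and kept $\delta=d-2$ for even $d$.

The sharp results known so far concern the two ends of the range of $d$.

* **Fixed $d$, the value.** Liu [9] conjectured $\mu(n,d)\sim\kappa\pi^2/(4n^2)$ and proved it for $d=3,4$. It was proved for odd $d$ in [3, 5], and for all $d$ by Zhu [11] and by Cha and Shan [2]. The error term in [2] is $O_d(n^{-5/2})$, and [3] gives the second-order term for odd $d$.
* **Fixed $d$, the degree sequence.** Liu [9] settled $d=3,4$. Fan, Kang and Chen [3] settled odd $d$ for $n\ge n_0(d)$.
* **Fixed $n-d$.** Huang, Liu and Yang [4] treated $n-d\in\{2,3\}$. Huang and Yang [6] found the degree sequence for fixed $n-d\ge4$ and large $n$.

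To my knowledge, the degree sequence was open for every fixed even $d\ge6$, and whenever $d$ and $n-d$ both grow. General lower bounds on $\mu(n,d)$, such as that of [8], are sharp only up to a constant factor.

**Theorem A.** There is an absolute constant $d_0$ such that the following holds for all $d\ge d_0$ and all $n\ge d+2$. Every extremal graph has degree sequence $(d^{n-1},\delta)$, where
$$\delta=\begin{cases}
d-1,& d\text{ odd},\ n\text{ odd},\\
1,& d\text{ odd},\ n\text{ even},\\
d-2,& d\text{ even},\ n\equiv0\pmod D,\\
2\text{ or }d-2\text{ (both occur)},& d\text{ even},\ n\equiv1\pmod D,\\
2,& d\text{ even},\ n\not\equiv0,1\pmod D.
\end{cases}$$
Moreover, after deleting the vertex of degree $\delta$ if $\delta=c$, the graph is a chain of induced subgraphs $B_1,\dots,B_k$. Consecutive ones are joined by exactly $c$ edges, and there are no other edges between them. We have $D\le|B_1|<2D$, and every other $B_l$ is $K_D$ minus $c$ edges.

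Thus Liu's degree-sequence conjecture fails for every even $d\ge d_0$. The qualitative part of the Liu–Li conjecture, however, holds in every degree.

**Theorem B.** There is an absolute constant $n_0$ such that, for all $n\ge n_0$ and all $3\le d\le n-2$, every extremal graph has degree sequence $(d^{n-1},c)$ or $(d^{n-1},d-c)$.

**Theorem C.** Let $n'=n-1$ if $d$ is odd and $n$ is even, and $n'=n$ otherwise. Write $n'/D=k+\alpha$ with $k$ an integer and $0\le\alpha<1$. Let $\vartheta$ be the unique root in $(0,\pi/(2k+1)]$ of
$$\cos\big((k+\tfrac12)\vartheta\big)=2\alpha\sin(\vartheta/2)\sin(k\vartheta).$$
Then, uniformly for $3\le d\le n-2$,
$$\mu(n,d)=\big(1+O(1/n)\big)\frac{4\kappa}{D^2}\sin^2\frac\vartheta2 .$$

In particular $\mu(n,d)\sim\kappa\pi^2/(4n^2)$ whenever $d=o(n)$. For linear $d$ the gap has jumps. For example, as $d\to\infty$ through even values, $n\mu(n,d)$ tends to $2$ at $n=2D-1$ and to $6-2\sqrt5$ at $n=2D$.

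The constants $d_0,n_0$ are not computed. For the finitely many even $d$ with $6\le d<d_0$, we do not decide between the two sequences in Theorem B.

The proofs are self-contained. Ordering vertices by an eigenvector, and the cut facts (1) and (2) below, are standard; see [3, 11]. The repeating blocks in our constructions are those of [1, 9]. Section 6 borrows from elliptic equations the idea of touching a solution with a test function.

## 2. Cuts

Throughout, $\mu=\mu(n,d)$, $G$ is extremal, and $x$ is its positive Perron vector. Put
$$t=D-\mu,\qquad w=d-c-\mu .$$
Attach $d-\deg v$ new leaves to each vertex $v$. These *ground vertices* get the value $0$ and labels greater than $n$. Label the vertices of $G$ so that $x_1\ge\dots\ge x_n$, and set $x_j=0$ for $j>n$. Put $S_j=x_1+\dots+x_j$ and $g_j=x_j-x_{j+1}$.

For $0\le j\le n$, *cut $j$* is the set of edges $uv$ with $u\le j<v$, and $C_j$ is its size. We call $u$ the upper end, $v$ the lower end, and $x_u-x_v$ the flow on the edge. The eigenvalue equation and its partial sums give, for $1\le v,j\le n$,
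$$\sum_{u\in N[v]}x_u=tx_v,\qquad \sum_{uv\in\text{cut }j}(x_u-x_v)=\mu S_j,\qquad g_j\le\frac{\mu S_j}{C_j}.\tag{1}$$
Any $h$ vertices of $G$ send out at least $h(D-h)$ edges. With parity and connectivity, this gives
$$C_j\equiv dj\pmod 2,\qquad C_j\ge c\ \ (j\ge1),\qquad C_i+C_j\ge h(D-h)\ \ (h=|i-j|).\tag{2}$$

A cut is *thin* if it has $c$ edges. For a thin cut, let $\pi^+$ be $1/c$ times the sum, over its edges, of the unit vector at the upper end. Define $\pi^-$ in the same way from the lower ends, omitting ground vertices. The *defect* of the cut is
$$\xi=c+1-c\big(\|\pi^+\|^2+\|\pi^-\|^2\big)\in\tfrac12\mathbb Z_{\ge0}.$$
Inspecting the one or two edges shows the following.

**(P)** If cut $n$ is thin, then $\xi\in\{1,2\}$, and $\xi=1$ implies that $G$ has degree sequence $(d^{n-1},d-c)$. If cut $n-1$ is thin with $\xi=0$, then $G$ has degree sequence $(d^{n-1},c)$.

## 3. Comparison graphs

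### 3.1 Construction

A *port* is an average of $c$ standard unit vectors, not necessarily distinct. A *link* is a graph with ports $\pi,\pi'$ (upper and lower) and degrees $d-c\pi_v-c\pi'_v$. A *standard link* is $K_D$ minus a star with $c$ edges, with one port at the centre and the other on the leaves.

A *cap* is a graph on $m\in[D,2D)$ vertices with one port $\pi$ and degrees $d-c\pi_v$. It is connected, since each component has at least $D$ vertices. For a cap we write $j=2D-m$.

We fix *model caps* for all $m$, with $m$ odd if $d$ is odd. For $m=D$ the only cap is $K_D-e$. For $m>D$, put $i=\lceil j/2\rceil$ and take cliques $Z,X$ of orders $D-i$ and $m-D+i$.

* If $j$ is even, join them by an $i$-regular bipartite graph.
* If $j$ is odd, join $X$ to $Z\cup\{z\}$ by an $i$-regular bipartite graph and delete the auxiliary vertex $z$. Now $D-j$ vertices of $X$ have degree $d+1$. For even $d$, delete a perfect matching on them. For odd $d$, delete a perfect matching on them and one more vertex of $X$, which becomes the port.

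For even $d$ the graph obtained is $d$-regular, and we create the port as follows. Choose an edge $uv$ with $u\in Z$ and $v\in X$, a non-neighbour $v'\in Z$ of $v$, and $u'\in Z\setminus\{u,v'\}$. Add $vv'$ and delete $uv$. Deleting $uv'$ then gives a one-vertex port. Deleting $u'v'$ instead gives a port on two adjacent vertices.

Let $\mathcal N$ consist of the integers $N\ge D$ in
$$\{n-1,n\}\ \ (d\text{ even}),\qquad\{n-2,n\}\ \ (d,n\text{ odd}),\qquad\{n-1\}\ \ (d\text{ odd},\ n\text{ even}).$$
For $N\in\mathcal N$ write $N=m+(k-1)D$ with $D\le m<2D$. The graph $G_N$ consists of a model cap of order $m$, then $k-1$ standard links, then a *tail*, which is a path on $n-N$ vertices. Consecutive ports are joined by a star with $c$ edges. The first tail vertex, if there is one, is joined to the last port. For even $d$, the port of the cap and all lower ports have one vertex if $N=n$, and two if $N=n-1$.

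There is one *special case*: $d$ even, $N=n$ and $m=D$. Then $k\ge2$, and we join the cap $K_D-e$ to the first link by two disjoint edges.

Each $G_N$ is connected and nonregular, with order $n$ and maximum degree $d$. The indicator vector of its first $N$ vertices gives
$$\mu\le c/N\le c/D\qquad(N\in\mathcal N).\tag{3}$$

### 3.2 Local estimates

From now on, either $d$ is large, or $d$ is fixed and $n$ is large. In statements about large $d$, all implied constants are absolute and $o(\cdot)$ refers to $d\to\infty$, uniformly in $n$. Put
$$\nu=\frac1{cw},\qquad R=t\nu=\frac1c+(c+1)\nu,\qquad \hat D=\frac{tw}{d-c},\qquad \tau=\mu R\hat D=\frac{\mu t^2}\kappa .$$
Note that $1\le D/\hat D=1+O(\mu/d)$.

Let $B$ be a graph whose Laplacian $L$ has second eigenvalue $\lambda_2>\mu$. Define
$$T(f)=f^{\mathsf T}(L-\mu)^{-1}f=K(f)-\frac{(\mathbf 1^{\mathsf T}f)^2}{\mu|B|},\qquad K(f)=\max_{y\perp\mathbf 1}\big(2f^{\mathsf T}y-y^{\mathsf T}(L-\mu)y\big).$$
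We use $L=|B|I-J-\bar L$, where $\bar L$ is the Laplacian of the complement.

**Lemma 1.** Let $B$ be a link of order $D+s$, let $0\le\sigma\le\sigma'$, and put
$$f=\sigma\pi-\sigma'\pi',\qquad P=\|\pi\|^2\sigma^2+\|\pi'\|^2\sigma'^2,\qquad T^0=\frac Pw-\frac{D(\sigma'-\sigma)^2}{\mu\hat D(D+s)}.$$
If $s=0$, then $T(f)\le T^0$. For a standard link, equality holds for all real $\sigma,\sigma'$. If $d$ is large and $0\le s\le\sqrt d$, then $\lambda_2>\mu$ and $T(f)\le T^0+O(s/d^2)\sigma'^2$.

*Proof.* We have $\|f\|^2\le P$. If $s=0$, the complement has $c$ edges, so $\bar L$ has eigenvalues at most $c+1=t-w$. Hence
$$(L-\mu)^{-1}=(t-\bar L)^{-1}-\frac J{\mu t}\preceq\frac It+\frac{\bar L}{tw}-\frac J{\mu t}.$$
It therefore suffices to prove $f^{\mathsf T}\bar Lf\le(c+1)P-(\sigma'-\sigma)^2$.

For a standard link this is an identity. In that case also $\|f\|^2=P$, and $f$ lies in the sum of the $0$- and $(c+1)$-eigenspaces of $\bar L$, so $T(f)=T^0$.

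In any other link of order $D$, we have $c=2$ and both ports have two vertices. The right side is then $(\sigma^2+\sigma'^2)/2+2\sigma\sigma'$. The left side is $0$, $(\sigma+\sigma')^2/2$ or $(\sigma^2+\sigma'^2)/4$, so the inequality holds.

For $s\ge1$ we have $\|\bar L\|=O(s)$, so $K(f)\le P/(w-O(s))$. Inserting the factor $D/\hat D$ costs $O(d^{-2})\sigma'^2$. ∎

For a cap define the *excess* $E=K(\pi)-\|\pi\|^2/w$. Define $E^*$ in the same way, but maximize only over vectors $y$ that are constant on the port. Then $E^*=E$ for one-vertex ports and for $K_D-e$.

**Lemma 2.** Let $d$ be large.

(a) Every cap has $\lambda_2>\mu$ and
$$E\le-\frac2{md}+\big(1+O(d^{-1})\big)\frac{m-D+c}{mdj}+O(d^{-3})\le\frac1{2dj}+O(d^{-2}).$$
If $j=1$, then $E\le(8/17+o(1))/d$.

(b) Every model cap has $E^*\ge\dfrac1{4d\lceil j/2\rceil}-O(d^{-2})$. If $m>D$, it also has $E^*\ge-\dfrac2{md}-O(d^{-3})$.

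*Proof.* We first adapt Fiedler's degree bound for $\lambda_2$. Let $z$ be a unit eigenvector for $\lambda_2$. The complement has degrees $m-D+c\pi_v$, so
$$\lambda_2=j-2c\sum_v\pi_vz_v^2+\Omega,\qquad \Omega=\sum_{\text{non-edges }uv}(z_u+z_v)^2 .$$
Thus $\lambda_2\ge j-4$. If $\lambda_2\le d/2$, the eigenvalue equation and Cauchy–Schwarz give $z_v^2=O(1/d)$. In either case $\lambda_2\ge(1-O(1/d))j$.

Suppose $j=1$ and $\lambda_2\le2$, and let $z_0=\max|z_v|\ge m^{-1/2}$. The sum of $z$ over the non-neighbours of $v$ is $-(\deg v+1-\lambda_2)z_v$. Since $z\perp\mathbf 1$, this gives $\|z\|_1\ge2(d-3)z_0$. As $m=2d+1$, at most $14$ vertices have $|z_v|<z_0/2$. One of the sets $\{z\ge0\}$, $\{z<0\}$ has at least $d+1$ vertices. Counting complement degrees shows that it contains at least $(d-2)/2$ non-edges. All but $O(1)$ of them contribute at least $z_0^2/4$ to $\Omega$. Hence $\lambda_2\ge17/16-o(1)$ whenever $j=1$.

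Now put $f=\pi-\mathbf 1/m$ and $\beta=\|f\|^2/f^{\mathsf T}(L-\mu)f=(1+O(1/d))/d$. The residual $f_0=f-\beta(L-\mu)f$ is orthogonal to $f$ and $\mathbf 1$, and
$$K(\pi)=\beta\|f\|^2+f_0^{\mathsf T}(L-\mu)^{-1}f_0 .$$
We have $f^{\mathsf T}Lf\ge(d-c)\|\pi\|^2$. Therefore
$$\beta\|f\|^2\le\frac{\|\pi\|^2}w-\frac2{md}+O(d^{-3}),$$
and both inequalities are equalities unless the port consists of two nonadjacent vertices.

All port vertices have the same degree $b\ge d-c$. For each of them,
$$\Big\|Le_v-\frac{bm}{m-1}\Big(e_v-\frac{\mathbf 1}m\Big)\Big\|^2=\frac{b(m-1-b)}{m-1}.$$
Since $\|f_0\|/\beta$ is the distance from $Lf$ to $\mathbb Rf$, we get $\|f_0\|^2\le(1+O(1/d))(m-D+c)/(md)$. Dividing by $\lambda_2-\mu$ proves (a).

For (b), the test vector $\beta f$ proves the second bound, and also the first when $m=D$. For $m>D$, let $h$ be the indicator of the part $Z$ or $X$ containing the port, minus its mean. With $i=\lceil j/2\rceil$,
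$$\pi^{\mathsf T}h=\tfrac12+O(1/d),\qquad h^{\mathsf T}(L-\mu)h\le id,\qquad f^{\mathsf T}(L-\mu)h=O(i).$$
The test vector $\beta f+h/(2id)$ gives the first bound. ∎

### 3.3 Reduction to a tridiagonal form

For $\sigma\in\mathbb R^k$ define
$$\mathcal Q_{k,m,E,\xi}(\sigma)=R\sum_{l=1}^k\sigma_l^2+\Big(E-\frac1{\mu m}\Big)\sigma_1^2-\xi\nu\sigma_k^2-\sum_{l=2}^k\frac{(\sigma_l-\sigma_{l-1})^2}{\mu\hat D}.$$
Let $E_N$ be the value $E^*$ of the cap of $G_N$, reduced by $\nu$ in the special case. Put
$$\xi(n)=1,\qquad\xi(n-1)=0,\qquad\xi(n-2)=-\frac1{w^2+w-1},$$
and write $\mathcal Q_N=\mathcal Q_{k,m,E_N,\xi(N)}$.

**Lemma 3.** $\mathcal Q_N$ is negative semidefinite. If it is singular, then $G_N$ is extremal.

*Proof.* Let $y$ range over vectors on $G_N$ that are constant on each port. Let $y_l^\pm$ be the values at the two ends of the $l$th connection, with $y_k^-=0$ if the tail is empty. Consider
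$$\sum_By_B^{\mathsf T}(L_B-\mu)y_B+\sum_{l=1}^k\big(2\sigma_l(y_l^+-y_l^-)-\sigma_l^2/c\big).$$
Here $B$ runs over the cap, the links and the tail. For the tail, $L_B$ includes the ground edges on its diagonal.

Eliminating $\sigma$ by a Schur complement leaves $y^{\mathsf T}((d-\mu)I-A(G_N))y$. This is positive semidefinite by the definition of $\mu$.

Eliminating $y$ leaves $-\mathcal Q_N$. This follows from Lemma 1 and the definition of $E^*$, together with the fact that tails of one and two vertices contribute $\sigma_k^2/w$ and $\sigma_k^2/(w-\frac1{w+1})$ respectively.

Both eliminated blocks are nonsingular and have exactly $k$ negative eigenvalues. By additivity of inertia, the two remaining forms have the same negative index and the same nullity. ∎

Let $\Lambda_k(a)$ be the least eigenvalue of the form $a\sigma_1^2+\sum_{l=2}^k(\sigma_l-\sigma_{l-1})^2$. It is strictly increasing in $a$. The next lemma transfers the boundary term at one end of the chain to the other end, with no error depending on $k$.

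**Lemma 4.** Let $D\le m\le3D$, $E=O(1/d)$ and $|\xi|\le1$. (For fixed $d$, assume $E=O(1)$ and $\xi\in\{0,1\}$.) Put
$$a=\hat D\Big(\frac1m-\mu E\Big),\qquad b=\frac{\xi\tau}t,\qquad a'=\frac{a+b(1-a)}{1-\xi a/t}.$$
The largest eigenvalue of $\mathcal Q_{k,m,E,\xi}$ has the same sign as $\tau-\Lambda_k(a')$. For large $d$, the *score* $\Sigma=\hat D/a'$ satisfies
$$\Sigma=m-\xi+\mu m\big(mE-\xi\nu(m-D)\big)+O\Big(\mu\frac{m-d}d+\mu d|E|\Big).\tag{4}$$

*Proof.* Let $\mathsf M(a,b)$ be the matrix of
$$-\mu\hat D\mathcal Q=a\sigma_1^2+\sum_{l\ge2}(\sigma_l-\sigma_{l-1})^2+b\sigma_k^2-\tau\|\sigma\|^2 .$$
Solve $z_{l+1}+z_{l-1}=(2-\tau)z_l$ with $z_0=1-a$ and $z_1=1$. Then $\det\mathsf M(a,b)=z_{k+1}-(1-b)z_k$.

Put $\theta=\xi/t$. The sequence $z_l'=(1-\theta)z_l+\theta z_{l-1}$ solves the same recurrence, and
$$z_1'=1-\theta a,\qquad z_1'-z_0'=a+b(1-a),\qquad z'_{k+1}-z'_k=z_{k+1}-(1-b)z_k .$$
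Hence $\det\mathsf M(a,b)=(1-\theta a)\det\mathsf M(a',0)$.

Move $\theta$ continuously to $0$ with $a'$ fixed, taking $b=\theta\tau$ and $a=(a'-b)/(1-b+\theta a')$. The factor $1-\theta a$ stays positive, so the determinant vanishes always or never. Irreducible symmetric tridiagonal matrices have simple eigenvalues. So the nullity, and hence the inertia, is constant. This proves the first assertion.

With $M=m/(1-\mu mE)$ we have
$$\Sigma=\frac{M-\xi\hat D/t}{1+\xi\mu\nu(M-\hat D)}.$$
Expanding with $\mu=O(1/d)$ and $\hat D=D+O(\mu)$ gives (4). ∎

## 4. Structure for large degree

**Proposition 5.** Let $d$ be large. There is $N=m+(k-1)D\in\mathcal N$, with $D\le m<2D$, such that the cuts $p_l=m+(l-1)D$ of $G$ are thin for $1\le l\le k$. They divide the first $N$ vertices into a cap and $k-1$ links. Let $E$ be the excess of the cap, $\sigma_l=S_{p_l}$, and $\xi_l$ the defects, except that $\xi_k:=\xi(N)$ if $N=n-2$. Then
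$$\mathcal Q_{k,m,E,\xi_k}(\sigma)\ge\nu\sum_{l<k}\xi_l\sigma_l^2.\tag{5}$$

*Proof.* **Step 1: blocks.** By (2), the indices with $C_j<d/2$, including $0$, are at mutual distance at least $D$. Extend them to a maximal subset $0=p_0<p_1<\dots<p_k$ of $\{0,\dots,n\}$ with this separation. Call $p_1,\dots,p_k$ *nodes*.

The block $B_l=(p_{l-1},p_l]$ has $D+s_l$ vertices, where $0\le s_l<D$. The tail $B_{k+1}=(p_k,n]$ has fewer than $D$ vertices. Put $\sigma_l=S_{p_l}$. Since $x$ is nonincreasing, $\sigma_{l+1}\le3\sigma_l$ for $l\ge1$, and $S_n\le2\sigma_k$.

In a run of at most $D$ consecutive positive non-nodes, let $i$ minimize $C_i$. Then $C_i\ge d/2$, and (2) gives $C_j\ge h(D-h)/2$ at distance $h$ from $i$. So $\sum1/C_j=O(\log d/d)$ over the run. By (1) there is $\eta=O(\log d/d)$ such that
$$\max_{B_l}x-\min_{B_l}x\le\eta\mu\sigma_l\quad(l\le k),\qquad x_{p_k+1}\le\eta\mu\sigma_k.\tag{6}$$

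Call $p_l$ *good* if $g_{p_l}>3\mu\sigma_l/(4c)$, and *bad* otherwise. By (1), good nodes have thin cuts. No edge crosses two good nodes $p,p'$: if $g_p\le g_{p'}$, such an edge would give $\mu S_p\ge(c+1)g_p$. Hence a block between two good nodes is a link, and $B_1$ is a cap if $p_1$ is good. Let $E$ be its excess in that case, and $E=0$ otherwise.

Let $N$ be the least element of $\mathcal N$ with $N\ge p_k$, and put $s_{k+1}=N-p_k$. Such an $N$ exists unless $d$ is odd, $n$ is even and $p_k=n$. We defer that case to Step 5. If $p_k=N=n-2$ is good, the tail is a pendant path on two vertices, and we set $\xi_k=\xi(N)$. By (P) and parity, $\xi_k\ge\xi(N)$ whenever $p_k$ is good.

Let $\mathcal I$ be the set of $l$ such that $p_l$ is good and either $l=k$ or $p_{l+1}$ is good. Put
$$H=\frac1d\sum_{l\in\mathcal I}s_{l+1}\sigma_l^2 .$$

**Step 2: an inequality for $G$.** At a bad node put $x_l^+=x_{p_l}$ and $x_l^-=x_{p_l+1}$. At a good node, for each cut edge $e=uv$ put
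$$\phi_e=(x_u-x_v)/\mu,\qquad\psi_e=2\sigma_l/c-\phi_e .$$
Both families are nonnegative and sum to $\sigma_l$. Let $x_l^+$ and $x_l^-$ be the $\psi$-weighted means of $x$ at the upper and lower ends. Then $\sigma_l(x_l^+-x_l^-)/\mu$ equals $\sum\psi_e\phi_e\le\sigma_l^2/c$ at a good node. At a bad node it is at most $3\sigma_l^2/(4c)$.

Put $U_l=(\sigma_{l-1}x_{l-1}^--\sigma_lx_l^+)/\mu$ for $l\le k$, where $\sigma_0=0$, and $U_{k+1}=\sigma_kx_k^-/\mu$. Then
$$\sum_{l=1}^{k+1}U_l+\sum_{l=1}^k\frac{\sigma_l(x_l^+-x_l^-)}\mu=0.\tag{7}$$
Since $x_l^+\ge x_{p_l}$ and $x_l^-\le x_{p_l+1}$, (6) gives the crude bounds
$$U_l\le-\frac{(\sigma_l-\sigma_{l-1})^2}{\mu|B_l|}+2\eta\sigma_l^2,\qquad U_{k+1}\le\eta\sigma_k^2.\tag{8}$$

Suppose that all nodes bounding $B_l$ are good, and that $l=1$ or $s_l\le\sqrt d$. On this block, $(L-\mu)x=\mu f'$, where $f'$ records the incoming minus the outgoing values $\phi_e$. Let $f=\sigma_{l-1}\pi^-_{l-1}-\sigma_l\pi_l^+$. Then $f-f'\perp\mathbf 1$, so
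$$U_l=(2f-f')^{\mathsf T}x/\mu=T(f)-T(f-f')\le T(f).$$

The same computation applies to a nonempty tail with at most $\sqrt d$ vertices, when $p_k$ is good. There $L-\mu$, with ground edges included, has least eigenvalue at least $w+1-|B_{k+1}|$. Hence
$$U_{k+1}\le T(\sigma_k\pi_k^-)\le\frac{\|\pi_k^-\|^2\sigma_k^2}{w+1-|B_{k+1}|}.$$
If $p_k=N=n-2$, we use the exact value of $T$ from the proof of Lemma 3 instead. An empty tail has $U_{k+1}=0$.

Insert these bounds and Lemma 1 into (7), and use (8) for all remaining blocks. Next to a bad node, the error in (8) is absorbed by the saving $\sigma_l^2/(4c)$ at that node. For the other remaining blocks, $s_l\ge\sqrt d-2$ and so $\eta=o(s_l/d)$. We obtain
$$0\le R\sum_l\sigma_l^2+\Big(E-\frac1{\mu p_1}\Big)\sigma_1^2-\frac D{\mu\hat D}\sum_{l=2}^k\frac{(\sigma_l-\sigma_{l-1})^2}{D+s_l}-\nu\sum_{\rm good}\xi_l\sigma_l^2-\frac19\sum_{\rm bad}\sigma_l^2+o(1)H.\tag{9}$$
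It remains to show that all nodes are good and $H=0$, because (9) is then (5).

**Step 3: comparison with $G_N$.** Write $N=m+(k^*-1)D$ with $D\le m<2D$, so that $k^*\ge k$. Let $\sigma(y)$ interpolate the points $(p_l,\sigma_l)$ linearly and be constant after $p_k$. This function is nondecreasing and concave. Put
$$F(y)=\sigma(y)^2,\qquad\Psi(y)=\sum_{i\ge0,\ y-iD\ge D}F(y-iD),\qquad W=\int_0^\infty\sigma'(y)^2\,dy .$$
Let $W^*$ be the corresponding integral for the linear interpolation of $\sigma$ at $0,m,m+D,\dots,N$. By Cauchy–Schwarz, $W^*\le W$.

Apply Lemma 3 to the vector $(\sigma(m),\sigma(m+D),\dots,\sigma(N))$ and combine it with (9). Since $F(m)\le4\sigma_1^2$, we get
$$\Gamma+\frac1{10}\sum_{\rm bad}\sigma_l^2\le E\sigma_1^2-E_NF(m)+O(d^{-2})\sigma_1^2+o(1)H,\tag{10}$$
where
$$\Gamma=R\Big(\Psi(N)-\sum_l\sigma_l^2\Big)+\frac{W-W^*}\mu .$$
We claim that
$$\Gamma\ge H/20,\qquad\text{and}\qquad\Gamma\ge\sigma_1^2/8\ \text{ if }k^*>k.\tag{11}$$
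The second bound follows from $N-iD\ge p_{k-i}$, $F(m)\ge\sigma_1^2/4$ and $R\ge1/2$. For the first, write
$$\Psi(N)-\sum_lF(p_l)=\sum_{l=1}^k\big(\Psi(p_l+s_{l+1})-\Psi(p_l)\big).\tag{12}$$
For $y\ge D$ and $0\le s\le D$, concavity gives $F(y+s)-F(y)\ge\frac{2s}{3D}(F(y+D)-F(y))$. By telescoping, the $l$th term of (12) is at least
$$\frac{2s_{l+1}}{3D}\big(F(p_l+D)-F(y_l)\big)\ge0,$$
where $y_l\in[D,2D)$ and $y_l\equiv p_l\pmod D$.

Suppose $k\ge2$ and $l\in\mathcal I$. Put $l_1=\max(l,2)$ and $l_0=\min(l_1,3)$, and let $\bar x_i$ be the mean of $x$ on $B_i$. The node $p_{l_1}$ is good, so $\bar x_{l_0}\ge g_{p_{l_1}}>3\mu\sigma_{l_1}/(4c)$. By (1) and (6),
$$\bar x_1-\bar x_{l_0}\le(2/c+3\eta)\mu\sigma_{l_1}.$$
Hence $\bar x_{l_0}\ge\bar x_1/4$. Since $y_l+D\le p_{l_0}$, it follows that $\sigma(y_l+D)\ge\frac98\sigma(y_l)$. Thus $F(p_l+D)-F(y_l)\ge\sigma_l^2/5$, which proves (11) for $k\ge2$.

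If $k=k^*=1$, then $(W-W^*)/\mu=\sigma_1^2(1/p_1-1/N)/\mu\ge s_2\sigma_1^2/(8D)$ by (3). If $k=1<k^*$, the second bound in (11) implies the first.

**Step 4: conclusion.** By Lemma 2, the right side of (10) is at most $O(1/d)\sigma_1^2+o(1)H$. So (11) shows that all nodes are good and $k^*=k$.

If $H>0$, then $m=p_1+s_2+\dots+s_{k+1}>p_1$. With $j=2D-p_1$, Lemma 2 gives
$$E\le\frac1{2dj}+O(d^{-2}),\qquad E_N\ge\frac1{2dj}-O(d^{-2}).$$
Since $\sigma_1^2\le F(m)\le4\sigma_1^2$, the right side of (10) is at most $O(d^{-2})\sigma_1^2+o(1)H$. This contradicts (11), because $H\ge\sigma_1^2/d$. Hence $H=0$.

**Step 5: the deferred case is impossible.** Let $d$ be odd, $n$ even and $p_k=n$, and take $N=n-1$. Every node with $p_l=n-(k-l)D$ is even. By (2) it has $g_{p_l}\le\mu\sigma_l/2$, so it is bad. In particular $k\notin\mathcal I$, and (9) and (10) still hold.

Replace these nodes by $p_l-1$ in (12), keeping $F$ unchanged. If the first node remains at least $D$, the identity holds, and its terms with $l\in\mathcal I$ are unchanged. Each replaced value $F(p_l)$ decreases by $O(\sigma_l^2/d)$. Hence $\Gamma\ge H/20-O(1/d)\sum_{\rm bad}\sigma_l^2$, contradicting (10).

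Otherwise $p_l=lD$ for all $l$, and $k\ge2$. Lemma 3, (7) and (8) now give
$$(1-o(1))\sum_{l\ge2}\sigma_l^2\le W/\mu\le\big(\tfrac12+o(1)\big)\sum_{l\ge1}\sigma_l^2 .$$
So $\sigma_2\le(1+o(1))\sigma_1$. But $\bar x_1-\bar x_2\le(\frac12+o(1))\mu\sigma_1\le(\frac12+o(1))\bar x_1$, which gives $\sigma_2\ge(\frac32-o(1))\sigma_1$. This is a contradiction. ∎

## 5. Proof of Theorem A

Proposition 5 gives the asserted chain structure once the degree sequence is known. Subtracting $\mathcal Q_N(\sigma)\le0$ from (5) gives
$$\nu\sum_{l<k}\xi_l\sigma_l^2+\nu(\xi_k-\xi(N))\sigma_k^2\le(E-E_N)\sigma_1^2.\tag{13}$$

We first show that $\xi_k=\xi(N)$. For odd $d$ this is automatic. For even $d$ outside the special case, Lemma 2 gives
$$E-E_N\le\frac{8/17-1/4+o(1)}d<\frac\nu2 .$$
Defects are multiples of $1/2$, so $\xi_k=\xi(N)$ and $\xi_l=0$ for $l<k$. In the special case, $E-E_N=\nu$, $\sigma_k>\sigma_1$ and $\xi_k\in\{1,2\}$, so again $\xi_k=1$.

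By (P), the degree sequence is $(d^{n-1},d-c)$ if $N=n$, and $(d^{n-1},c)$ if $N=n-1$. This settles the case of odd $d$ and even $n$. In the other cases we must determine $N$. Let $r\in\{0,\dots,d\}$ be the residue of $n$ modulo $D$.

By (5), the form $\mathcal Q_{k,m,E,\xi(N)}$ is not negative definite. By Lemma 4, its score $\Sigma$ is at least the score $\Sigma'$ of any negative semidefinite form of this type with the same $k$. This remains true if we replace $E$ by an upper bound, and the excess in the second form by a lower bound. We exclude each unwanted value of $N$ by showing $\Sigma'>\Sigma$.

**Case 1: $d$ even, $r\ge2$, $N=n$.** Here $m=D+r$ and $j=D-r$. Compare with $\mathcal Q_{n-1}$, whose cap has order $m-1>D$. Write the upper bound for $E$ and the lower bound for $E_{n-1}$ from Lemma 2 as $-\frac2{md}+X$ and $-\frac2{md}+X'$. Both are $O(r/d^2)$. By (4),
$$\Sigma'-\Sigma=\mu m^2\Big(X'-X+\big(1+o(1)\big)\frac r{2md}\Big).$$

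* If $j\ge3$, then $X\le(\frac13+o(1))\frac r{md}$ because $rj\ge d$, while $X'\ge-O(d^{-3})$.
* If $j=2$, the bracket is at least $(\frac18-\frac14+\frac14-o(1))/d$.
* If $j=1$, the bracket is at least $(\frac14-\frac8{17}+\frac14-o(1))/d$.

In every case $\Sigma'>\Sigma$.

**Case 2: $d,n$ odd, $r\ge3$, $N=n-2$.** Compare with $\mathcal Q_n$, and put $m'=D+r$ and $j'=D-r$. We have $\nu r\le1-j'/d+O(1/d)$. By (4) and Lemma 2,
$$\Sigma'-\Sigma\ge(1-\mu m')+\mu m'\Big(\frac{j'}d+\frac1{2(j'+1)(j'+2)}\Big)-O(1/d).$$
By (3), $0<\mu m'\le1$. The large bracket is at least a positive constant times $d^{-2/3}$. Hence $\Sigma'>\Sigma$.

**Case 3: $d$ even, $r=0$, $N=n-1$; or $d$ odd, $r=1$, $N=n-2$.** Here $m=2D-1$, so $\Sigma\le2D-1-\xi(N)+3\mu d$.

The form $\mathcal Q_n$ has $k+1$ variables. Its cap has order $m_1=D$ for even $d$ and $m_1=D+1$ for odd $d$. Put $m'=m_1+D$ and restrict the form to $\sigma_1=m_1\sigma_2/m'$. The result is $\mathcal Q_{k,m',E',1}$ with $E'\ge R/4-O(1/d)\ge10/d$. Using the lower bound $10/d$ in (4) gives $\Sigma'\ge m'-1+30\mu d>\Sigma$.

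**The tie for even $d$ and $r=1$.** If $N=n-1$, the cap of $G$ is $K_D-e$.

If $N=n$, the last lower port has one vertex. A link of order $D$ with a one-vertex lower port has a two-vertex upper port. Defect $0$ then forces the preceding port to have one vertex. By induction, the cap has a one-vertex port. It has order $D+1$, so its complement is $K_{1,3}$ plus a matching.

In both cases the cap of $G$ is the model cap, and $E=E_N$. By (5) and Lemma 3, $\mathcal Q_N$ is singular.

For these two caps, diagonalizing $\bar L$ gives respectively
$$T(\pi)=\frac1{2t}-\frac1{\mu t},\qquad T(\pi)=\frac3{4w}+\frac1{4(t+1)}-\frac1{\mu(t+1)}.$$
Since $a=\mu\hat D(\|\pi\|^2/w-T(\pi))$, we get $a=1+\mu/\kappa$ with $\xi=0$, and $a=t/(t+1)$ with $\xi=1$. Both give $a'=1+\mu/\kappa$. By Lemma 4, both $\mathcal Q_{n-1}$ and $\mathcal Q_n$ are singular. By Lemma 3, both $G_{n-1}$ and $G_n$ are extremal. ∎

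## 6. Fixed degree

**Proposition 6.** Fix $d\ge3$. As $n\to\infty$,
$$\mu(n,d)=\frac{\kappa\pi^2}{(2n+d-1+o(1))^2}.$$
For large $n$, every extremal graph has degree sequence $(d^{n-1},c)$ or $(d^{n-1},d-c)$.

For odd $d$ this is due to Fan, Kang and Chen [3]. The proof below covers both parities. Constants in this section may depend on $d$.

*Proof.* **Upper bound.** Take $N\in\mathcal N\cap\{n-1,n\}$ and $\xi=\xi(N)$. By (3), $\mu\to0$. Lemmas 3 and 4 give $\tau\le\Lambda_k(a')$ with $a'=D/(m-\xi)+O(\mu)$. The test vector $\sigma_l=l$ shows that $\mu=O(n^{-2})$.

Put $\omega_0=\pi/(2n+d-1)$ and $\sigma_l=\sin\big(\omega_0(m-\xi+(l-1)D)\big)$. Then $\sigma_{k+1}=\sigma_k$ and $1-\sigma_0/\sigma_1=a'+O(n^{-2})$. Using this test vector and summing by parts gives
$$\tau\le2-2\cos(\omega_0D)+O(n^{-5}).\tag{14}$$

**Lower bound.** Let $\zeta\ne0$ be a constant with $|\zeta|$ sufficiently small in terms of $d$. Assume that either $\zeta<0$, or $G$ has neither of the two stated degree sequences. Put
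$$\omega=\frac\pi{2n+d-1-2\zeta+|\zeta|},\qquad\tau_\omega=2-2\cos(\omega D).$$
We show that $\tau\ge\tau_\omega$ for large $n$. For $\zeta>0$ this contradicts (14), which proves the degree statement. Letting $\zeta\uparrow0$ proves the asymptotic formula.

Suppose $\tau<\tau_\omega$ for arbitrarily large $n$. Let $Y(y)=\sin(\omega(y+|\zeta|/2))$, which peaks at $n+D/2-1-\zeta$. Scale $x$ so that $S_j\le Y(j)$ for $0\le j\le n$, with equality at some $i\ge1$.

We have $i\to\infty$. Indeed, for fixed $i$, (1) gives $S_{i+1}/S_i\to(i+1)/i$, while $Y(i+1)/Y(i)$ has a smaller limit.

By the symmetry of $Y$, the bound $S_j\le Y(j)$ persists for $j\le n+D-3$. At $j=n+D-2$ it holds up to $O(|\zeta|)\omega^2$. Put
$$\gamma=\omega^2Y(i),\qquad\ell=Y'(i),\qquad\Phi=\mu S_i\le(1+o(1))\kappa\gamma .$$
Let $\epsilon$ denote any quantity of size $O(|\zeta|)+o(1)$. For $1\le h\le D$, Taylor's formula gives
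$$S_i-S_{i-h}\ge h\ell+(1-\epsilon)\frac{\gamma h^2}2,\qquad S_{i+h}-S_i\le h\ell-(1-\epsilon)\frac{\gamma h^2}2,\tag{15}$$
the second provided $i+h\le n+D-2$. The same bounds hold for the sum of $x$ over any $h$ vertices on the respective side of cut $i$. Let $f_v$ be the total flow on the cut edges at $v$.

**Suppose cut $i$ is not thin.** Then $C_i\ge2c$. If $i=n$, then $x_n\ge Y(n)-Y(n-1)=(d/2-\epsilon)\gamma$. So $\Phi\ge(cd-\epsilon)\gamma$, a contradiction.

Let $i<n$, and let an upper end $u$ meet $e$ cut edges. Let $A^+$ and $A^-$ be the sums of $x$ over the upper and lower parts of $N[u]$. By (1), $Dx_u\ge A^++A^-$. So (15) gives
$$f_u=ex_u-A^-\ge\frac eDA^+-\frac{D-e}DA^-\ge(1-\epsilon)\frac\gamma2e(D-e).$$
The same bound holds at lower ends $v\le n$, since $\mu x_v\le\Phi/i=o(\gamma)$. It also holds at ground ends, since (15) with $h=d$ gives $\ell\ge(1-\epsilon)\gamma d/2$.

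It therefore suffices to show that $\sum_ve_v(D-e_v)>2\kappa$ on one side of the cut. If a side has at least $2c$ ends, the sum is at least $2cd$. Otherwise $c=2$ and all $e_v\le3$. The sum is then at least $4D-10$ if $C_i=4$, and at least $6(d-2)$ if $C_i\ge6$. Each of these exceeds $2\kappa$.

**Hence cut $i$ is thin.** Put $h^+=(S_i-S_{i-D})/t$. Put $h^-=(S_{i+D}-S_i)/t$ if $i\le n-2$, and $h^-=0$ otherwise. By (1) and connectivity, vertices not incident with the cut have $x\ge h^+$ on the upper side and $x\le h^-$ on the lower side.

Let $P$ be the set of upper ends. Each meets $e=c+1-|P|$ cut edges. With $\check x=\min(x,h^+)$, we claim that
$$(t-e)\check x_u+f_u\ge(d-c)h^++\sum_{v\in P}\check x_v\qquad(u\in P).$$
If $x_u\le h^+$, the left side is the sum of $x$ over the $d-c+|P|$ upper vertices of $N[u]$, and the claim follows. Otherwise it suffices that $f_u\ge\mu h^+$. This holds because $f_u\ge g_i\ge(1-\epsilon)\gamma$ and $\mu h^+=o(\gamma)$. So the mean $y^+$ of $\check x$ on $P$ satisfies
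$$wy^+\ge(d-c)h^+-\|\pi^+\|^2\Phi .$$

Suppose the set $P'$ of lower ends contains no ground vertex. Put $\hat x=\max(x,h^-)$ and $e=c+1-|P'|$. In the same way,
$$(t-e)\hat x_v-f_v\le(d-c)h^-+\sum_{u\in P'}\hat x_u\qquad(v\in P').\tag{16}$$
Here the case $x_v<h^-$ is immediate, with slack at least $f_v$. So the mean $y^-$ of $\hat x$ on $P'$ satisfies
$$wy^-\le(d-c)h^-+\|\pi^-\|^2\Phi .$$
If all lower ends are ground vertices, then $i=n$ and this holds with $y^-=0$.

In the remaining *mixed* case, $c=2$ and exactly one lower end $v$ lies in $G$. Then $(w+1)x_v\le\Phi+(d-1)h^-$. So $y^-=x_v/2$ satisfies the last bound with $w/(2w+2)$ in place of $\|\pi^-\|^2$.

In all cases $y^+-y^-\le\Phi/c$. Combining these bounds gives
$$t(h^+-h^-)\le(1-\xi'/t)\,\tau Y(i),\tag{17}$$
where $\xi'=1/d$ in the mixed case and $\xi'$ is the defect otherwise. We finish according to the position of $i$.

*If $i\le n-3$,* the left side of (17) is at least $2Y(i)-Y(i-D)-Y(i+D)=\tau_\omega Y(i)$. This is a contradiction.

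*If $i=n-2$,* the left side is at least $\tau_\omega Y(i)-O(|\zeta|)\gamma$. This excludes the mixed case. Otherwise each $v\in P'$ has at least $d-c-1\ge1$ ground neighbours. So (16) has slack at least $\min(h^-,f_v)\ge\gamma/(2D^2)$, since $h^-\ge x_v/t\ge f_v/t^2$. Thus (17) improves by a fixed positive multiple of $\gamma$. For small $|\zeta|$ this is again a contradiction.

*If $i\in\{n-1,n\}$,* the left side is at least
$$Y(i)-Y(i-D)=\big(D(D+n-1-i-\zeta)+o(1)\big)\gamma .$$
The right side is at most $(D(D-\xi')+o(1))\gamma$. Hence $\xi'\le i-n+1+\zeta+o(1)$. By (P), this is impossible for $\zeta<0$. For small $\zeta>0$ it forces one of the two excluded degree sequences. ∎

## 7. Proofs of Theorems B and C

Theorem B follows from Theorem A for $d\ge d_0$, and from Proposition 6 for the finitely many smaller $d$.

For Theorem C, the root $\vartheta$ is unique because, on the given interval, the left side of its equation decreases from $1$ to $0$ and the right side is nondecreasing from $0$. The equation says that $\sigma_l=\cos((k+\frac12-l)\vartheta)$ is a positive eigenvector of the form defining $\Lambda_k(1/(1+\alpha))$. Hence
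$$\Lambda_k\big(1/(1+\alpha)\big)=4\sin^2(\vartheta/2).$$
As $k\to\infty$ we have $\vartheta=(1+O(1/k))\pi/(2k)$. So Proposition 6 proves the theorem for $d<d_0$.

Let $d\ge d_0$. The value of $N$ found in Section 5 has the same $k$ as in Theorem C, and $m=(1+\alpha)D+O(1)$. By (5) and Lemmas 2–4,
$$\Lambda_k(a_1)\le\tau\le\Lambda_k(a_2),\qquad a_1,a_2=\frac1{1+\alpha}+O(1/d).$$
For $a\in[1/3,2]$, let $\sigma$ be the positive unit eigenvector for $\Lambda_k(a)=O(k^{-2})$. Summing its eigenvalue equations gives $a\sigma_1=\Lambda_k(a)\sum_l\sigma_l$. Therefore
$$\Lambda_k'(a)=\sigma_1^2\le9k\Lambda_k(a)^2=O(1/k)\,\Lambda_k(a).$$
It follows that $\tau=(1+O(1/(kd)))\,4\sin^2(\vartheta/2)$. Finally, $\mu=\kappa\tau/t^2$, $t=D(1+O(1/n))$ and $kd=\Theta(n)$. ∎

## References

1. M. Abdi, E. Ghorbani, *Graphs with minimum algebraic connectivity I, II*, arXiv:2609.26699 and arXiv:2609.26700.
2. H. Cha, H. Shan, *Asymptotic maximum spectral radius of nonregular graphs*, arXiv:2610.04947.
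3. L. Fan, L. Kang, Y. Chen, *Nonregular graphs of odd maximum degree with maximum spectral radius*, arXiv:2609.28706.
4. Huang, Liu and Yang, characterization of the extremal graphs for $d=n-2$ and $d=n-3$, as quoted in [3] and [6].
5. Z. Huang, C. Yang, *Extremal spectral radius of nonregular graphs with a fixed odd maximum degree*, arXiv:2609.26044.
6. Z. Huang, C. Yang, *Degree sequences of spectrally extremal connected nonregular graphs with prescribed maximum degree: the dense case*, arXiv:2610.02272.
7. B. Liu, G. Li, *A note on the largest eigenvalue of non-regular graphs*, Electron. J. Linear Algebra 17 (2008).
8. B. Liu, J. Shen, X. Wang, *On the largest eigenvalue of non-regular graphs*, J. Combin. Theory Ser. B 97 (2007), 1010–1018.
9. L. Liu, *Extremal spectral radius of nonregular graphs with prescribed maximum degree*, J. Combin. Theory Ser. B 169 (2024); arXiv:2203.10245.
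10. D. Stevanović, *The largest eigenvalue of nonregular graphs*, J. Combin. Theory Ser. B 91 (2004).
11. H. Zhu, *The maximum relaxation time of a random walk on regular graphs*, arXiv:2609.06818.
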